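\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Spreading speeds in all competition regimes]{Spreading speeds in a diffusive competition system with two free boundaries: weak, weak-strong and strong competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em 2020 Mathematics Subject Classification.} 35K51, 35R35, 35B53, 92D25.}
\thanks{{\em Key words and phrases: free boundary problem, Lotka-Volterra competition, semi-wave, spreading speed, Liouville theorem.}}

\begin{abstract}
We study two Lotka-Volterra competitors, each of which expands a spherical range by a Stefan condition. The long-time behavior has so far been classified only when one species is superior. We treat all competition coefficients $h,k\ne1$, all dimensions and all initial data. Except for at most one value of a Stefan coefficient, both fronts have asymptotic speeds, and these form one of five explicit pairs. Except for at most two values, the solution converges uniformly to zero, to one semi-wave, or to two stacked semi-waves. Under strong competition the inner semi-wave exists exactly when the bistable wave has positive speed. Under weak competition the speeds may depend on the initial data, and the slower species may stay ahead forever.
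\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the long-time behavior of spherically symmetric solutions in $\R^N$, $N\ge1$, of
\[
{\bf(P)}\quad\begin{cases}
u_t=d_1\Delta u+a_1u(1-u-kv), & 0\le r<s_1(t),\ t>0,\\
v_t=d_2\Delta v+a_2v(1-v-hu), & 0\le r<s_2(t),\ t>0,\\
u=0\text{ for }r\ge s_1(t),\quad v=0\text{ for }r\ge s_2(t), & t>0,\\
s_1'=-\mu_1u_r(s_1(t),t),\quad s_2'=-\mu_2v_r(s_2(t),t), & t>0,\\
s_i(0)=s_i^0,\quad (u,v)(r,0)=(u_0,v_0)(r).
\end{cases}
\]
Here $r=|x|$ and all parameters are positive. We assume that $u_0\in C^2([0,s_1^0])$ is positive on $[0,s_1^0)$, vanishes for $r\ge s_1^0$ and satisfies $u_0'(0)=0$, and likewise for $v_0$. There is a unique global classical solution \cite{GW,DW1}. We denote by {\bf(Q)} the problem of Du and Lin \cite{DL2} in which $v$ is a native species: $s_2\equiv\infty$, and $v_0$ is bounded in $C^2$ with $\inf v_0>0$. Throughout we assume
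\[
h\ne1,\qquad k\ne1.
\]
This covers weak competition ($h,k<1$), weak-strong competition ($k<1<h$ or $h<1<k$) and strong competition ($h,k>1$).

Guo and Wu \cite{GW} asked for the spreading speeds of the two fronts. For $k<1<h$, Du and Wu \cite{DW1} found initial data for which $v$ runs ahead of $u$, and they determined both speeds using the semi-wave of Du, Wang and Zhou \cite{DWZ}. After the numerical study \cite{KLSD}, they showed in \cite{DW2} that five types of behavior are possible in this regime. In the fifth type the fronts stay a bounded distance apart, and they conjectured that it requires an exceptional parameter value.

Much less is known in the other regimes. For weak competition, spreading criteria and estimates of the speeds for {\bf(P)} are given in \cite{Wu,LHW}, and Wang, Nie and Du \cite{WND} found the speed for {\bf(Q)} with $N=1$. For strong competition we know of no result on semi-waves or on the invader's speed, for either problem; this case is also left open in the recent paper \cite{DLN}.

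We treat the three regimes together. Two known results are needed for the statements.

\smallskip\noindent{\bf Theorem A} (\cite{BDK,DG}). {\it For $i=1,2$ there is a unique pair $\sigma_i>0$, $q_i$ such that
\[
d_iq_i''+\sigma_iq_i'+a_iq_i(1-q_i)=0,\quad q_i>0\quad\text{in }(-\infty,0),
\]
$q_i(-\infty)=1$, $q_i(0)=0$ and $-\mu_iq_i'(0)=\sigma_i$. In the absence of its competitor, species $i$ either stays in a bounded ball or satisfies $s_i(t)/t\to\sigma_i$.}

\smallskip
We extend $q_i$ by zero, and write $D={\rm diag}(d_1,d_2)$ and
\[
F=(f,g)=\big(a_1u(1-u-kv),\ a_2v(1-v-hu)\big).
\]

\noindent{\bf Theorem B} (\cite{Ga,Ka}). {\it If $h,k>1$, there are $\gamma\in\R$ and $\Phi=(\Phi_1,\Phi_2)$ with
\[
D\Phi''+\gamma\Phi'+F(\Phi)=0,\quad \Phi_1'<0<\Phi_2',\quad \Phi(-\infty)=(1,0),\quad\Phi(+\infty)=(0,1).
\]}

Our first result concerns the semi-wave problem
\begin{equation}\label{sw}
\begin{cases}
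d_1U''+cU'+f(U,V)=0\ \text{ for }\xi<0,\qquad U=0\ \text{ for }\xi\ge0,\\
d_2V''+cV'+g(U,V)=0\ \text{ for }\xi\in\R,\\
0\le U,V\le1,\qquad V(+\infty)=1,\qquad -\mu_1U'(0^-)=c>0 .
\end{cases}
\end{equation}
Neither monotonicity nor a limit at $-\infty$ is prescribed. Let $E_1=\big(\frac{1-k}{1-hk},\frac{1-h}{1-hk}\big)$ if $h,k<1$, and $E_1=(1,0)$ otherwise.

\begin{thm}\label{T1}
Problem \eqref{sw} has a solution if and only if
\begin{equation}\label{I}
k<1,\qquad\text{or}\qquad h,k>1\ \text{ and }\ \gamma>0 .
\end{equation}
The solution $(c_1,U,V)$ is unique, $U$ is nonincreasing, $V$ is nondecreasing, and $(U,V)(-\infty)=E_1$. Moreover $c_1<\sigma_1$, and $c_1$ is strictly increasing in $\mu_1$.
\end{thm}

For $k<1$ this is the semi-wave of \cite{DWZ,WND}, with uniqueness in a larger class. We set $c_1=0$ when \eqref{I} fails, and define $c_2$ by exchanging the species. We say that $u$ \emph{vanishes} if $s_1$ is bounded and $u\to0$ uniformly, and that $v$ \emph{leads} if $s_2-s_1\to+\infty$; similarly with the species exchanged. A solution is \emph{locked} if $s_1,s_2\to\infty$ and $s_1-s_2$ is bounded.

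\begin{thm}\label{T2}
{\rm(1)} If $c_1\ne\sigma_2$ and $c_2\ne\sigma_1$, then for every solution of {\bf(P)} exactly one of the following holds: both species vanish; $v$ leads; $u$ leads; the solution is locked.

{\rm(2)} Whenever $v$ leads, $s_2'(t)\to\sigma_2$ and exactly one of the following holds.
\begin{itemize}
\item[(a)] $u$ vanishes, and $v(r,t)-q_2(r-s_2(t))\to0$ uniformly for $r\ge0$.
\item[(b)] $u$ invades: $0<c_1\le\sigma_2$, $s_1'(t)\to c_1$ and, uniformly for $r\ge0$,
\[
u(r,t)-U(r-s_1(t))\to0,\qquad v(r,t)-V(r-s_1(t))\,q_2(r-s_2(t))\to0 .
\]
\item[(c)] $u$ creeps: $s_1\to\infty$, $s_1'\to0$ and $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty>0$. This is possible only if $h,k>1$ and $\gamma>0$.
\end{itemize}
The symmetric statement holds when $u$ leads.

{\rm(3)} Every solution of {\bf(Q)} satisfies one of {\rm(a)--(c)}, with $q_2$ replaced by $1$ and without the restriction $c_1\le\sigma_2$.
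\end{thm}

The next theorem shows that locking and creeping are threshold phenomena.

\begin{thm}\label{T3}
Consider two solutions of {\bf(P)} with the same $d_i,a_i,h,k$ and with
\[
\mu_1\le\tilde\mu_1,\qquad \mu_2\ge\tilde\mu_2,\qquad u_0\le\tilde u_0,\qquad v_0\ge\tilde v_0,
\]
not all four being identities. Then they are not both locked, and they are not both of type {\rm(c)}.
\end{thm}

\begin{cor}\label{C1}
Fix the initial data and all coefficients except $\mu_1$. For all $\mu_1>0$, with at most one exception, the limit of $(s_1(t)/t,\,s_2(t)/t)$ exists and is one of
\[
(0,0),\qquad(0,\sigma_2),\qquad(c_1,\sigma_2),\qquad(\sigma_1,0),\qquad(\sigma_1,c_2).
\]
With at most one further exception, either both species vanish, or {\rm(a)} or {\rm(b)} holds, possibly with the species exchanged.
\end{cor}

For $k<1<h$ the first assertion includes the conjecture of \cite{DW2}, with $\mu_1$ as the parameter. The two-speed solutions of \cite{DW1} also exist in every regime.

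\begin{thm}\label{T4}
If $0<c_1<\sigma_2$, then there are initial data for which $v$ leads and {\rm(b)} holds.
\end{thm}

\begin{rk}{\rm
Let $h,k<1$ and $c_1<\sigma_2<\sigma_1$. As $c_1<\sigma_1$ and $c_1$ does not depend on $\mu_2$, this holds for an interval of $\mu_2$ when, for example, $a_1d_1\le a_2d_2$. Then $c_2<\sigma_1$ as well, so both $(c_1,\sigma_2)$ and $(\sigma_1,c_2)$ occur. The speeds thus depend on the initial data although the kinetics has a globally attracting equilibrium, and the slower species can keep its lead.}
\end{rk}

\begin{rk}{\rm
We do not determine whether a locked solution has a speed, nor whether and with what profile type (c) occurs. The borderline cases $h=1$ and $k=1$ are not treated.}
\end{rk}

The papers \cite{DWZ,WND} construct a family of semi-waves first and then use it for comparison. We proceed in the opposite order. We classify the entire solutions that arise as limits at a front, and this gives the semi-wave and the convergence to it at the same time.

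Several tools are borrowed. Lemma \ref{mono} is a moving plane argument started at $t=-\infty$. Sliding entire solutions goes back to Berestycki and Hamel \cite{BH}; see Liang and Zhou \cite{LZ} for the scalar Stefan problem. The bistable barriers are of Fife-McLeod type \cite{FM}, and the last-exit-time arguments come from persistence theory \cite{HW}. The idea that translations make threshold solutions unstable appears in Pol\'a\v cik's work on scalar equations \cite{Po}. For the Cauchy problem, where the speeds are selected differently, see \cite{Ca,GL,PWZ}.

Section 2 contains technical lemmas. Theorem \ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T4} in Section 4, and Theorem \ref{T3} and Corollary \ref{C1} in Section 5.

\section{Some technical lemmas}

We write $w=(u,v)$ and regard it as a function on $\R^N$. The relation $w\preceq\tilde w$ means $u\le\tilde u$ and $v\ge\tilde v$, and $\prec$ means that both inequalities are strict. A lower solution satisfies $w_t-D\Delta w\preceq F(w)$. A solution is a lower solution, in the weak sense, across the front of $u$. Statements made for $u$ have obvious counterparts for $v$.

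The equilibria of $z'=F(z)$ in $[0,1]^2$ are $(0,0)$, $E^+=(1,0)$, $E^-=(0,1)$ and, if $(1-h)(1-k)>0$, a positive one $S$. Bounded orbits converge to equilibria, forward and backward in time. If $h,k>1$, then $E^\pm$ are sinks and $S$ is a saddle whose unstable orbits end at $E^\pm$. Otherwise there is exactly one sink, and comparison with the ODE gives:
\begin{equation}\label{K}
\parbox{.84\textwidth}{an entire solution without fronts and with values in $[0,1]^2$ equals this sink, provided $\inf u>0$ in case $k<1$, and $\inf v>0$ in case $h<1$.}
\end{equation}
For each sink $E$ there are $e\succ0$, $\lambda>0$ and a small square $\cN(E)$ centered at $E$ such that
\begin{equation}\label{sink}
F'(z)e\preceq-\lambda e\quad\text{for }z\in\cN(E).
\end{equation}
Indeed, take $e=(e_1,-e_2)$ with $e_1>ke_2>0$ for $E^+$, with $e_2>he_1>0$ for $E^-$, and with both for $S$.

\smallskip\noindent{\bf Limits.}
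Solutions are bounded, $\limsup_{t\to\infty}u\le1$ uniformly, and $0<s_i'\le C$ (see \cite[Section 2]{DL2}; the barrier for $s_i'$ does not involve the competitor). By the $L^p$ and Schauder estimates in the frame of a front, each component is uniformly $C^{2+\alpha,1+\alpha/2}$ up to its front for $t\ge1$, and $s_i'$ is uniformly H\"older continuous. The bounds are uniform for data that are bounded in $C^2$, with $s_i^0$ bounded below.

Hence, for $t_n\to\infty$ and $x_n\in\R^N$, a subsequence of $w(x_n+\cdot,t_n+\cdot)$ converges to an entire solution with values in $[0,1]^2$. We call it a \emph{limit along} $(x_n,t_n)$. If $|x_n|\to\infty$, the limit is planar, and a front at bounded distance from $x_n$ becomes a planar Stefan front. A limit of limits is again a limit.

\smallskip\noindent{\bf Comparison.}
We use the comparison principle of \cite[Lemma 2.6]{DL2} and \cite[Lemma 3.1]{Wu}. It also holds for strictly nested ranges with different centers, by the same proof. Until two corresponding fronts first touch, the maximum principle orders the densities, and at a touching point the Hopf lemma contradicts the Stefan conditions.

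Suppose that two ordered solutions have the same value of one component at an interior point of its range, or the same position and slope at its front. Then this component coincides at all earlier times. Subtracting the equations, so does the other component wherever the first is positive. We refer to this as the strong maximum principle.

\begin{lemma}\label{flux}
Given $L,\delta>0$, there is $\delta'>0$ such that for $t\ge2$:
if $s_1'(t)\ge\delta$, then $u(r,t)\ge\delta'$ for $s_1(t)-L\le r\le s_1(t)-1$;
if $s_1'(t)\le\delta'$, then $u(r,t)\le\delta$ for $r\ge s_1(t)-L$.
In particular, $u$ vanishes if $s_1$ is bounded.
\end{lemma}
\begin{proof}
Argue by contradiction and compactness on $[t-1,t]$. The limit of $u$ is a nonnegative solution of a linear equation. Either it is identically zero, or at the final time it is positive in its range with nonzero slope at the front. For the last claim, note that $s_1'\to0$ when $s_1$ is bounded.
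\end{proof}

\begin{lemma}\label{near}
Let $O$ be relatively open in $\R^N\times(-\infty,T]$. Let $w$ be a lower and $\tilde w$ an upper solution in $O$, with values in $[0,1]^2$, and let $w\preceq\tilde w$ on the relative boundary. Then $w\preceq\tilde w$ in $O$ if one of the following holds throughout $O$, where $E$ is a sink:
\begin{itemize}
\item[(i)] $\tilde w\in\cN(E)$, and either $w\in\cN(E)$ or $w\preceq E$;
\item[(ii)] $w\in\cN(E)$ and $\tilde w\succeq E$;
\item[(iii)] $u\equiv0$ and $v\ge3/4$ (here $\tilde u$ may have a front in $O$).
\end{itemize}
\end{lemma}
\begin{proof}
Put $Z=((u-\tilde u)^+,-(\tilde v-v)^+)$. In case (i), $\tilde w+Z\in\cN(E)$. Since $f$ decreases in $v$ and $g$ decreases in $u$, Kato's inequality gives
\[
Z_t-D\Delta Z\preceq F(\tilde w+Z)-F(\tilde w)=AZ,
\]
where $A$ is an average of $F'$ and $Ae\preceq-\lambda e$. Thus $Z\preceq C\exp(-\lambda(t-t_0))\,e$ for $t\ge t_0$, and we let $t_0\to-\infty$. In case (ii) use $w-Z$ and $w$ instead. In case (iii), $q=(\tilde v-v)^+$ satisfies $q_t-d_2\Delta q\le-a_2q/2$.
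\end{proof}

Fix $\eta_0,\lambda_0>0$ so small that
\begin{equation}\label{fav}
f\ge2\lambda_0u\quad\text{if }u\le\eta_0\text{ and either }v\le\eta_0,\text{ or }k<1\text{ and }v\le1+\eta_0,
\end{equation}
and likewise for $g$. If $h,k>1$, we also require $F'(z)e_0\succeq2\lambda_0e_0$ for $|z-S|\le\eta_0$, where $e_0=(1,-1)$.

Let $\phi=\omega^2$ with $\omega=(1-|x|^2/\ell^2)^+$, and let $\beta=\min\{d_1,d_2\}/\ell$. In $B_\ell$ we have $\ell^2\Delta\phi=8-(8+4N)\omega$ and $\ell|\nabla\phi|\le4\omega$. So we may fix $\ell>1$ so large that, in dimensions $N$ and $1$,
\begin{equation}\label{bump}
d_i\Delta\phi-\beta|\nabla\phi|+\lambda_0\phi\ge\kappa>0\quad\text{in }B_\ell,\quad i=1,2 .
\end{equation}
Suppose that $|b'|\le\beta$, that the ball $\overline B_\ell(b(t))$ lies in the range of $u$, and that $v$ satisfies there one of the conditions in \eqref{fav}. Then an inequality $u\ge\eps\phi(x-b(t))$ with $\eps\le\eta_0$ persists in time, and $\eps$ may even grow like $\exp(\lambda_0t)$ until it reaches $\eta_0$. We call this the \emph{bump argument}.

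\begin{lemma}\label{slow}
There are $R,\beta_0,C>0$ with the following property. Let $J\subset[2,\infty)$ be an interval on which $s_1\ge R$ and, for $s_1-2\ell\le r\le s_1$, either $v\equiv0$, or $k<1$ and $v\le1+\eta_0$. Then:
\begin{itemize}
\item[(i)] on any subinterval where $s_1'\le\beta_0$, $s_1$ increases by at most $C$;
\item[(ii)] for each $\eps>0$ there is $\delta>0$ such that $s_1'(t_0)\ge\eps$ implies $s_1'\ge\delta$ at all later times in $J$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma \ref{flux}, choose $\beta_0<\beta/2$ so that $s_1'\le\beta_0$ implies $u\le\eta_0$ for $\xi=r-s_1\in[-2\ell,0]$. In this variable $u_t=d_1u_{\xi\xi}+bu_\xi+f$, where $b=s_1'+d_1(N-1)/r$. For large $R$ we have $0\le b\le\beta$ and $b_\xi\le0$. Let $M(t)=\int u\,\phi(\xi+\ell)\,d\xi$. Integration by parts and \eqref{bump} give
\[
M'\ge\kappa\int_{-2\ell}^0u\,d\xi\qquad\text{whenever }s_1'\le\beta_0 .
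\]
Testing instead with $\phi(\xi)$ on $[-\ell,0]$ gives
\[
\frac{d_1}{\mu_1}s_1'\le-\frac{d}{dt}\int_{-\ell}^0u\phi\,d\xi+C\int_{-\ell}^0u\,d\xi .
\]
As $M$ is bounded, (i) follows. For (ii), suppose $s_1'(t)<\beta_0$. Let $t_1$ be the last time in $[t_0,t]$ with $s_1'\ge\beta_0$, or $t_1=t_0$ if there is none. Then $M(t)\ge M(t_1)$. Lemma \ref{flux} bounds $M(t_1)$ from below, and then $s_1'(t)$.
\end{proof}

\begin{lemma}\label{pers}
{\rm(i)} If $k<1$ and $s_1\to\infty$, then $\liminf s_1'>0$, and for some $\eps>0$ and all large $t$ we have $u\ge\eps$ for $r\le s_1(t)-\ell-1$.

{\rm(ii)} A locked solution satisfies $\liminf s_i'>0$ for $i=1,2$.
\end{lemma}
\begin{proof}
(i) The first claim follows from Lemma \ref{slow}. Apply the bump argument on $B_\ell(x)$ from the time at which $s_1=|x|+\ell+1$, using Lemma \ref{flux}. For bounded $x$, start from a fixed large time.

(ii) Let $m=\max\{s_1',s_2'\}$. When $m$ is small, Lemma \ref{flux} gives $u,v\le\eta_0$ within distance $2\ell$ of both fronts. The proof of Lemma \ref{slow}, applied to the sum of the two functions $M$, yields $\liminf m>0$. If $s_1'(t_n)\to0$, then in the limit at the fronts $u\equiv0$ for $t\le0$. So $s_1$ is constant there while $\inf s_2'>0$, which contradicts the boundedness of $s_1-s_2$.
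\end{proof}

Now let $h,k>1$. Choose a smooth $e(\xi)\succ0$ equal to the vector in \eqref{sink} for $E^+$ when $\xi\le-1$, and to that for $E^-$ when $\xi\ge1$. For $c<\gamma$ and small $\eta>0$, the function $\Psi=\Phi-\eta e$ satisfies $\Psi'\prec0$ and, for some $\nu>0$,
\begin{equation}\label{FM}
D\Psi''+c\Psi'+F(\Psi)\succeq\nu e_0\quad\text{in }\R .
\end{equation}
Indeed, the left side equals $(c-\gamma)\Phi'+F(\Phi-\eta e)-F(\Phi)-\eta(De''+ce')$. This is $\succeq\lambda\eta e$ for large $|\xi|$, and it is $(c-\gamma)\Phi'+O(\eta)$ on bounded sets. Replacing $\Psi_1$ by $\Psi_1^+$ preserves the lower solution property.

\begin{lemma}\label{nuc}
Let $h,k>1$ and $\gamma>0$. There are $\eta_1,R_1,c_0>0$ and a point $z_0\prec E^+$ in the basin of $E^+$ with the following property. If at time $t_0$ we have $v\le1+\eta_1$ everywhere and $|w-E^+|\le\eta_1$ on $B_{R_1}(x_0)$, then
\[
w(x,t)\succeq z_0\quad\text{for }|x-x_0|\le c_0(t-t_0).
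\]
\end{lemma}
\begin{proof}
Take $\Psi$ as in \eqref{FM} with $c=\gamma/2$. Let $\xi_0$ be the zero of $\Psi_1$, and put $c_0=\frac12\min\{\gamma,\mu_1|\Psi_1'(\xi_0)|\}$. Then \eqref{FM} also holds with $c=c_0$. Set
\[
\underline w=\Psi(\zeta-c_0(t-t_0)-b),\qquad \zeta=(1+|x-x_0|^2)^{1/2}.
\]
The difference between $\Delta\underline w$ and $\Psi''$ is at most $C(|\Psi'|+|\Psi''|)/\zeta$, which tends to $0$ uniformly as $b\to\infty$. So for large $b$, $(\underline u^+,\underline v)$ is a lower solution, and it satisfies the Stefan inequality by the choice of $c_0$. For large $R_1$ and small $\eta_1$ it lies below $w$ at time $t_0$. The claim follows with $z_0=E^+-2\eta e(-1)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We consider entire solutions of the planar problem
\begin{equation}\label{E}
\begin{cases}
u_t=d_1u_{xx}+f(u,v)\ \text{ for }x<s(t),\qquad u=0\ \text{ for }x\ge s(t),\\
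v_t=d_2v_{xx}+g(u,v)\ \text{ in }\R^2,\qquad s'(t)=-\mu_1u_x(s(t),t).
\end{cases}
\end{equation}
We call $(w,s)$ \emph{admissible} if $0\le u,v\le1$, $s'$ is bounded, and $v\ge\eps$ for $x\ge s(t)+L$, for some $\eps,L>0$. Limits at the front of an admissible solution are admissible, and the lemmas of Section 2 apply to admissible solutions. We call $w\equiv E^-$ \emph{trivial}.

\begin{lemma}\label{adm}
Let $(w,s)$ be admissible.
\begin{itemize}
\item[(i)] $v\to1$ as $x-s(t)\to\infty$, uniformly in $t$.
\item[(ii)] If $h<1$, then $\inf v>0$. If $u\le\eta_0$ for $t\le T$, then $\inf_{t\le T}v>0$.
\item[(iii)] Either $w$ is trivial or $s'>0$ everywhere.
\end{itemize}
\end{lemma}
\begin{proof}
An entire solution of the logistic equation with positive infimum equals $1$, which gives (i) by compactness. For (ii), reach any point $(x_0,t_0)$ by the bump argument with $b(t)=x_0+\beta(t_0-t)$. For very negative $t$ this bump lies in $\{x\ge s(t)+L\}$. If $s'(t_0)=0$, then $u\equiv0$ by the Hopf lemma and uniqueness, so $v\equiv1$ by (ii).
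\end{proof}

\begin{lemma}\label{mono}
Let $(w,s)$ be admissible, and suppose that $k>1$ or $s(-\infty)=-\infty$. Then $u$ is nonincreasing and $v$ is nondecreasing in $x$.
\end{lemma}
\begin{proof}
Fix $y\in\R$ and put $\hat w(x,t)=w(2y-x,t)$. On $\{x>y\}$ let $p=\hat u-u$ and $q=v-\hat v$. Both vanish at $x=y$. Where $p<0$ we have $2y-x<x<s(t)$, so that
\begin{align*}
p_t-d_1p_{xx}&=a_1\big[(1-u-\hat u-kv)p+k\hat uq\big]&&\text{on }\{p<0\},\\
q_t-d_2q_{xx}&=a_2\big[(1-v-\hat v-h\hat u)q+hvp\big]&&\text{on }\{x>y\}.
\end{align*}
We claim that $w\to E^-$ uniformly on $\{x\ge y\}$ as $t\to-\infty$. If $s(-\infty)=-\infty$, this is Lemma \ref{adm}(i). Otherwise $s'\to0$ as $t\to-\infty$, so all limits at the front are trivial, and we use Lemma \ref{adm}(i) again.

Given a small $\eps>0$, choose $T$ so that $u\le\eps$ and $v\ge1-\eps$ for $x\ge y$, $t\le T$. If $k<1$ we may also assume $u=0$ there. Let $P$ and $Q$ be the suprema of the negative parts of $p$ and $q$ over this set.

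Where $q<0$ we have $\hat v>v\ge1-\eps$. The maximum principle, applied from an initial time tending to $-\infty$, gives $Q\le2hP$. If $k<1$, then $P=0$. If $k>1$, then $\hat u<\eps$ where $p<0$, and in the same way
\[
P\le\frac{k\eps}{k(1-\eps)-1}\,Q .
\]
In both cases $P=Q=0$. The system for $(p,q)$ is cooperative, so $p,q\ge0$ for all $t$. As $y$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{neg}
Let $h,k>1$ and $\gamma\le0$. Suppose that $w$ is admissible, or that $w$ is an entire solution in $\R^N$, without fronts and with values in $[0,1]^2$, such that $w\to E^-$ as $|x|\to\infty$ uniformly in $t$. Then $w\equiv E^-$.
\end{lemma}
\begin{proof}
We work on $\{t\le0\}$. Since $\gamma\le0$, $\Phi^b=\Phi(x_1-b)$ is an upper solution. Choose $M$ with $\Phi(\xi)\in\cN(E^\pm)$ for $\mp\xi\ge M-1$. For large $b$ we have $w\preceq\Phi^b$ on the strip $|x_1-b|\le M$, and $w\in\cN(E^-)$ to its right. Lemma \ref{near}(i),(ii) gives $w\preceq\Phi^b$ everywhere.

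Suppose that the infimum $b_*$ of such $b$ is finite. Then both components of $\Phi^{b_*}-w$ are bounded away from zero on $|x_1-b_*|\le M+1$. Otherwise a limit of translates of $w$ in $x_2,\dots,x_N,t$ would touch $\Phi^{b_*}$ and so coincide with it in the past. This is impossible, since such a limit has $u=0$ for $x_1\ge s(0)$ in the first case, and tends to $E^-$ at infinity in the second.

Hence for $b$ slightly less than $b_*$ the order holds on the strip. By Lemma \ref{near} it holds everywhere, a contradiction. Letting $b\to-\infty$ gives $w\equiv E^-$ for $t\le0$, and then for all $t$.
\end{proof}

\begin{lemma}\label{left}
Let $(w,s)$ be admissible and nontrivial, with $\inf s'>0$ if $k<1$. Then \eqref{I} holds and $w(-\infty,t)=E_1$ for all $t$.
\end{lemma}
\begin{proof}
By Lemma \ref{mono}, $z(t)=w(-\infty,t)$ exists and $w\preceq z$. It solves $z'=F(z)$, and $z\not\equiv E^-$. If $k<1$, Lemma \ref{flux} gives $\inf z_1>0$. If $h<1$, Lemma \ref{adm} gives $\inf z_2>0$. So \eqref{K} shows that $z\equiv E_1$ when $k<1$, and excludes the case $h<1<k$.

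Let $h,k>1$. Then $\gamma>0$ by Lemma \ref{neg}. If $z(-\infty)$ is a sink, then $z$ is constant, so $z\equiv E^+$. Lemma \ref{adm}(ii) excludes $z(-\infty)=(0,0)$.

Suppose that $z(-\infty)=S$. For small $\eps$ and very negative $T$, \eqref{bump} shows that
\[
z(t)-\eps\phi\big(x-x_0-\beta(T-t)\big)e_0
\]
is an upper solution for $t\le T$, for every $x_0$. It lies above $w$ at very negative times, because $w$ is then close to $E^-$ on the support of the bump. Hence $w(x_0,T)\preceq z(T)-\eps e_0$ for all $x_0$, which contradicts the definition of $z$.
\end{proof}

\begin{lemma}\label{ord}
Let $(w,s)$ and $(\tilde w,\tilde s)$ be admissible, with Stefan coefficients $\mu_1\le\tilde\mu_1$ and with $\inf s'>0$, $\inf\tilde s'>0$. If $s\le\tilde s$ for $t\le T$, then $w\preceq\tilde w$ for $t\le T$. If moreover $s(T)=\tilde s(T)$, then $\mu_1=\tilde\mu_1$ and $s\equiv\tilde s$ for $t\le T$.
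\end{lemma}
\begin{proof}
Lemmas \ref{mono} and \ref{left} apply to $\tilde w$ and to all its limits at the front, which form a compact set. By Dini's theorem, $\tilde w\to E_1$ as $x-\tilde s(t)\to-\infty$, uniformly in $t$. Choose $M$ so that $\tilde w\in\cN(E_1)$ for $x-\tilde s\le1-M$ and $\tilde v\ge3/4$ for $x-\tilde s\ge M-1$. Note also that $w\preceq E_1$.

Let $\tilde w^a=\tilde w(x-a,t)$ and $t\le T$. For large $a$, we have $u=0$ and $v$ close to $1$ on $\{x\ge\tilde s+a-M\}$. Lemma \ref{near}(iii) in this set and (i) in its complement give $w\preceq\tilde w^a$. Let $a_*$ be the infimum of such $a\ge0$, and suppose $a_*>0$.

On the strip $|x-\tilde s-a_*|\le M+1$, the difference $v-\tilde v^{a_*}$ has a positive lower bound. So does $\tilde u^{a_*}-u$ on the part where $x\le s(t)$. Otherwise the strong maximum principle, applied to a limit, would make the two first components coincide in the past, although $\tilde u^{a_*}>0=u$ between the fronts.

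Thus for $a$ slightly less than $a_*$ the order holds on $|x-\tilde s-a|\le M$. To the right of this strip $u=0$ and $v\ge\tilde v^{a_*}\ge3/4$. Lemma \ref{near} gives $w\preceq\tilde w^a$, a contradiction. Hence $w\preceq\tilde w$.

If $s(T)=\tilde s(T)$, then $s'(T)\ge\tilde s'(T)$, while $|u_x|\le|\tilde u_x|$ at the common front. So $\mu_1=\tilde\mu_1$ and the slopes agree. The Hopf lemma finishes the proof.
\end{proof}

\begin{prop}[Liouville theorem]\label{liou}
Problem \eqref{sw} has at most one solution. If $(w,s)$ is admissible and $\inf s'>0$, then \eqref{sw} has a solution $(c_1,U,V)$, and $s'\equiv c_1$, $w=(U,V)(x-s(t))$.
\end{prop}
\begin{proof}
Take two solutions as in Lemma \ref{ord}. After a translation in $x$, that lemma says:
\begin{equation}\label{max}
\text{if $s-\tilde s$ attains its supremum over $(-\infty,T]$ at $T$, it is constant there.}
\end{equation}
In particular, $s-\tilde s$ cannot tend to $-\infty$ as $t\to-\infty$.

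Fix $\tau>0$, and let $m^+$ and $m^-$ be the supremum and infimum of $s(t+\tau)-s(t)$. By compactness there are limits $(w^\pm,s^\pm)$ for which these extrema are attained at $t=0$. Applying \eqref{max} to each of them and its own time translate, we get $s^\pm(t+\tau)-s^\pm(t)=m^\pm$ for $t\le0$. If $m^+>m^-$, then $s^+-s^-\to-\infty$ as $t\to-\infty$, which is impossible.

So $s(t+\tau)-s(t)$ is independent of $t$ for each $\tau$, and $s'$ is a constant $c$. Lemma \ref{ord}, used in both directions, gives $w(x+c\tau,t+\tau)=w(x,t)$. Hence the profile solves \eqref{sw}. Conversely, each solution of \eqref{sw} gives an admissible solution. Two of them have the same speed by \eqref{max}, and then the same profile by Lemma \ref{ord}.
\end{proof}

\begin{rk}\label{scal}{\rm
With the second component deleted, the same proofs apply to a single species. Thus an entire planar solution of the logistic Stefan problem with values in $[0,1]$ and $0<\inf s'\le\sup s'<\infty$ is the semi-wave of Theorem A, and $\sigma_i$ is strictly increasing in $\mu_i$.}
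\end{rk}

\begin{prop}\label{foll}
Let $w$ be a solution of {\bf(P)} or {\bf(Q)}, or an admissible solution with front $s_1$. Suppose that $s_1\to\infty$ and that all limits at this front, as $t\to\infty$, are admissible. Then either $k>1$ and $s_1'\to0$, or \eqref{sw} is solvable, $s_1'\to c_1$ and $w(s_1(t)+\cdot,t)\to(U,V)$ locally uniformly.
\end{prop}
\begin{proof}
If $\liminf s_1'>0$, apply Proposition \ref{liou} to the limits. By Lemma \ref{pers} this covers $k<1$. It remains to exclude $\limsup s_1'>0=\liminf s_1'$ when $k>1$.

In that case some limit is nontrivial, so $h>1$ and $\gamma>0$ by Lemma \ref{left}. Take $0<\eps<\min\{c_0,\limsup s_1'\}$ and $t_n'\to\infty$ with $s_1'(t_n')\to0$. Let $t_n$ be the last time before $t_n'$ at which $s_1'=\eps$. The limit $(w_\infty,s)$ at the times $t_n$ is nontrivial, so $s'>0$ everywhere. Therefore $t_n'-t_n\to\infty$, and $s'\le\eps$ for $t\ge0$. But $w_\infty(-\infty,0)=E^+$, so Lemma \ref{nuc} gives $\liminf s(t)/t\ge c_0$, a contradiction.
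\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The necessity of \eqref{I}, uniqueness, monotonicity and the limit at $-\infty$ follow from Lemmas \ref{mono} and \ref{left} and Proposition \ref{liou}.

For existence, assume \eqref{I} and consider {\bf(Q)}. The bump argument gives $v\ge\eps$ for $r>s_1(t)+\ell$, so the limits at the front are admissible. If $k<1$, take $s_1^0>\ell$ and $v_0\equiv1$. The bump argument shows that $u$ does not vanish, so $s_1\to\infty$. If $k>1$, take data as in Lemma \ref{nuc}, so that $s_1\ge c_0t$. In both cases Proposition \ref{foll} yields a solution of \eqref{sw}.

If $\mu_1<\tilde\mu_1$ and $c_1\ge\tilde c_1$, then $c_1t\le\tilde c_1t$ for $t\le0$, with equality at $t=0$. This contradicts Lemma \ref{ord}. Finally, suppose $c_1\ge\sigma_1$. The function $U(x-c_1t)$ is a strict lower solution of the logistic equation. The scalar form of the sliding in Lemma \ref{ord} gives $U\le q_1$, and the Hopf lemma gives $c_1<\sigma_1$, a contradiction.
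\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T4}}

Let $G(t)=s_2(t)-s_1(t)$. We first describe the solution at times when $G$ is large.

\begin{lemma}\label{lead}
There are $L,\delta>0$ such that, whenever $t\ge2$ and $G(t)\ge L$,
\begin{equation}\label{ld}
s_2'(t)\ge\delta,\qquad v(r,t)\ge\delta\ \text{ for }\ s_1(t)+L\le r\le s_2(t)-\ell-1 .
\end{equation}
Consequently, if $t_n\to\infty$ and $G(t_n)\to\infty$, then the limit at the front of $v$ is the semi-wave $q_2$ with speed $\sigma_2$. The limits at points far from both fronts and between them equal $E^-$. If also $s_1(t_n)\to\infty$, the limits at the front of $u$ are admissible.
\end{lemma}
\begin{proof}
Let $L_1=1+\max\{R,2\ell,|G(2)|\}$ and $L=L_1+C+1$, with $R,C$ from Lemma \ref{slow} for $v$. Let $t_0$ be the last time before $t$ at which $G=L_1$. Lemma \ref{slow} applies to $v$ on $[t_0,t]$. It gives $t_1\in[t_0,t]$ with $s_2(t_1)\le s_2(t_0)+C+1$ and $s_2'\ge\delta$ on $[t_1,t]$.

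For $r=|x|$ as in \eqref{ld}, there is thus $\tau\in[t_1,t]$ with $s_2(\tau)=r+\ell+1$. The ball $B_\ell(x)$ does not meet the range of $u$ up to time $t$. Lemma \ref{flux} at time $\tau$ and the bump argument prove \eqref{ld}, with a smaller $\delta$. The remaining claims follow from \eqref{ld} and Remark \ref{scal}.
\end{proof}

\begin{lemma}\label{gap}
If $c_1\ne\sigma_2$ and $\limsup G=\infty$, then $G\to\infty$.
\end{lemma}
\begin{proof}
Suppose $\liminf G<\infty$. Then $s_1\to\infty$. Since $G'$ is bounded, there are $t_n\to\infty$ such that $G(t_n)\to\infty$ and $t_n$ maximizes $G$ on $[t_n-n,t_n+n]$. By Lemma \ref{lead}, the limit $(w_\infty,s)$ at the front of $u$ is admissible and satisfies
\[
s(t)-s(0)\ge\sigma_2t\quad\text{for all }t\in\R .
\]
If $k<1$, then $s'\equiv c_1$ by Lemma \ref{pers} and Proposition \ref{liou}. This forces $c_1=\sigma_2$, a contradiction.

If $k>1$, Proposition \ref{foll} applied to $w_\infty$ gives $c_1\ge\sigma_2$, hence $c_1>\sigma_2$. Also $w_\infty(-\infty,0)=E^+$. So at some large time $T$ the hypothesis of Lemma \ref{nuc} holds for $w$ with $\eta_1/2$ in place of $\eta_1$.

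Let $(\hat w,\hat s)$ solve {\bf(Q)} from time $T$, with data $u(\cdot,T)$ and a smooth $\hat v_0$ between $v(\cdot,T)+\eta_1/4$ and $v(\cdot,T)+\eta_1/2$. By comparison $s_1\ge\hat s$. By Lemma \ref{nuc} and Proposition \ref{foll}, $\hat s'\to c_1$. Comparison with the single species problem gives $\limsup s_2/t\le\sigma_2$. Hence $G\to-\infty$, a contradiction.
\end{proof}

Suppose now that the solution is locked, or that $G\to\infty$ and $s_1'\to0$. A limit along $(x_n,t_n)$ with $s_2(t_n)-|x_n|\to\infty$ is then called a \emph{bulk limit}. It solves the system in all of $\R^N\times\R$; in the second case this is because $u\to0$ near its front, by Lemma \ref{flux}.

\begin{lemma}\label{void}
In either case there is $\eps>0$ such that $u+v\ge\eps$ for all bulk limits.
\end{lemma}
\begin{proof}
By compactness and the strong maximum principle, it suffices to show that $(0,0)$ is not a bulk limit. Let $m(x,t)$ be the maximum of $(u+v)(\cdot,t)$ over $\overline B_\ell(x)$. Fix a large $T_0$. Let $T(x)$ be the first time $t\ge T_0$ at which $B_{\ell+1}(x)$ lies in the range of $v$ and, in the locked case, also in that of $u$. Since $\liminf s_2'>0$, Lemma \ref{flux} gives $\eta\in(0,\eta_0)$ with $m(x,T(x))>\eta$ for all $x$.

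Suppose that the limit along $(x_n,t_n)$ is $(0,0)$. Let $\tau_n\in(T(x_n),t_n)$ be the last time with $m(x_n,\tau_n)=\eta$. Then $t_n-\tau_n\to\infty$. Pass to the limit along $(x_n,\tau_n)$; if $\tau_n$ is bounded, the limit is a translate of $w$ itself. It satisfies $m(0,0)=\eta$ and $m(0,t)\le\eta$ for $t\ge0$. One of its components is then positive on $\overline B_\ell$, and the bump argument makes it exceed $\eta$. This is a contradiction.
\end{proof}

\begin{lemma}\label{stall}
Let $k>1$, $G\to\infty$ and $s_1'\to0$. Then $s_1$ is bounded in each of the following cases:
{\rm(i)} $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty=0$;
{\rm(ii)} $h<1$;
{\rm(iii)} $h>1$ and $\gamma\le0$.
\end{lemma}
\begin{proof}
(i) By Lemma \ref{void}, a bulk limit with $u\equiv0$ equals $E^-$. Hence $w(s_1(t)+1,t)\to E^-$, and along a sequence of times $w\to E^-$ uniformly on $r\le s_1(t)+1$. For small $\eta$ the constant $E^-+\eta e$ is an upper solution, so $w\preceq E^-+\eta e$ on this set for all large $t$. Then $1-kv$ is negative and bounded away from zero there, and $u$ decays exponentially. By the boundary gradient estimate so does $s_1'$.

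(ii) By Lemma \ref{pers}(i) for $v$ and \eqref{K}, all bulk limits equal $E^-$. So (i) applies.

(iii) For large $t$, we have $u=0$ and $v\ge3/4$ on $\sigma_2t/4\le r\le3\sigma_2t/4$. For small $\nu>0$, compare $1-v$ in this set with
\[
C\exp(-\nu t)+\exp\big(-\nu(r-\sigma_2t/4)\big)+\exp\big(\nu(r-3\sigma_2t/4)\big).
\]
This gives $1-v\le C\exp(-\nu't)$ on $r=\sigma_2t/2$, for some $\nu'\in(0,\lambda)$.

Put $\eta(t)=\eta_*\exp(-\nu'(t-T))$, and let
\[
\bar w=\Phi(\xi)+\eta(t)e(\xi),\qquad \xi=r-b-K(\eta_*-\eta(t)).
\]
The terms $\gamma\Phi'$ and $-\frac{N-1}{r}D\Phi'$ are $\succeq0$, and the corner at $r=0$ has the sign required of an upper solution. Therefore $\bar w_t-D\Delta\bar w-F(\bar w)$ is $\succeq(\lambda-\nu')\eta e$ for large $|\xi|$. For bounded $\xi$ it is $\succeq-K\nu'\eta\Phi'-C\eta(1+K\eta)e_0$. So $(\bar u,\bar v^+)$ is an upper solution if $K$ is large and $\eta_*$ is small.

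Choose $T$ large, and then $b$ large. Then $w\preceq(\bar u,\bar v^+)$ on the parabolic boundary of $\{r\le\sigma_2t/2,\ t\ge T\}$, and hence inside. Thus every limit along $(0,t_n)$ lies below $\Phi(|x|-b-K\eta_*)$, and it equals $E^-$ by Lemma \ref{neg}. Together with $u\le\bar u$, this gives $\|u(\cdot,t)\|_\infty\to0$. So (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (1) follows from Lemma \ref{flux} and from Lemma \ref{gap}, applied to both species.

For (2), let $G\to\infty$. Lemma \ref{lead} gives $s_2'\to\sigma_2$. If $s_1$ is bounded, then $u$ vanishes and all bulk limits equal $E^-$ by Lemma \ref{void}. With Lemma \ref{lead} this gives (a). If $s_1\to\infty$, then Proposition \ref{foll} applies. If $s_1'\to0$, then $k>1$, and Lemma \ref{stall} gives (c).

There remains the case $s_1'\to c_1>0$, in which clearly $c_1\le\sigma_2$. We know the limits at both fronts and between them. To obtain (b), we must show that every limit along $(x_n,t_n)$ with $s_1(t_n)-|x_n|\to\infty$ equals $E_1$. If $k<1$, this follows from Lemma \ref{pers}(i) and \eqref{K}.

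If $k>1$, fix $L$ large. For every large $|x_0|$, the hypothesis of Lemma \ref{nuc} holds at the time when $s_1=|x_0|+L$. So $w(x_0,\cdot)\succeq z_0$ from then on. Bounded sets are eventually covered by any one of the expanding balls in that lemma. The limits in question are therefore $\succeq z_0$, and they equal $E^+$ by comparison with the ODE.

The proof of (3) is the same. The lower bounds for $v$ now come from $\inf v_0>0$ by the bump argument. In Lemma \ref{void} we take $T(x)=T_0$, and in Lemma \ref{stall} we replace $\sigma_2$ by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Take data $(u_0,\hat v_0)$ for {\bf(Q)} as in the proof of Theorem \ref{T1}, with $\hat v_0=1$ for large $r$. The corresponding front satisfies $\hat s'\to c_1$. Let $\chi$ be smooth and nonincreasing on $(-\infty,0]$, with $\chi=1$ on $(-\infty,-1]$, $\chi(0)=0$ and $\chi'(0)<0$. Let $w_n$ solve {\bf(P)} with $v_0=\hat v_0\,\chi(\cdot-n)$ and $s_2^0=n$, and let $G_n$ be its gap. Its first front stays ahead of $\hat s$. By Theorem \ref{T2}, it suffices to show that $G_n(t)\to\infty$ as $t\to\infty$ when $n$ is large.

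The bump argument and Lemma \ref{flux} bound $s_2'(2)$ from below, uniformly in $n$. Using Lemma \ref{slow}(ii) as in Lemma \ref{lead}, we see that \eqref{ld} holds with constants independent of $n$ as long as $G_n\ge n/2$.

Suppose that $G_n\not\to\infty$ for infinitely many $n$. If $G_n$ reaches $n/2$, let $t_n$ be the last time at which $G_n=3n/4$ before this first happens. Otherwise $G_n$ is bounded by Lemma \ref{gap}, and we choose $t_n\ge n$ with $G_n(t_n)\ge\sup_{t\ge n}G_n-1$. In both cases $t_n\to\infty$, and $n/2\le G_n\le G_n(t_n)+1$ on intervals $[t_n,t_n+T_n]$ with $T_n\to\infty$.

The limit of $w_n$ at its first front, at the times $t_n$, is then admissible and satisfies $s(t)-s(0)\ge\sigma_2t-1$ for $t\ge0$. Proposition \ref{foll} gives $c_1\ge\sigma_2$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T3}}

Let $w\preceq\tilde w$ be the two solutions. Suppose that both are locked (case L), or that both are of type (c) (case C). After exchanging $u$ with $v$ and $w$ with $\tilde w$ if necessary, we may assume that $\gamma\ge0$ when $h,k>1$. Write $w^{y,\tau}(x,t)=w(x+y,t+\tau)$. We shall show that $\tilde w$ eventually dominates arbitrarily large shifts of $w$, and that this is impossible. The proof has six steps.

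\smallskip\noindent{\bf Step 1:} \emph{There is $\rho>0$ such that, for $t\ge2$,}
\begin{equation}\label{room}
w^{y,\tau}\preceq\tilde w\qquad\text{for }|y|\le2\rho,\ |\tau|\le\rho .
\end{equation}
By the strong maximum principle, a contact between the two solutions at a positive time would make all their data equal. So at $t=2$ we have $s_1<\tilde s_1$ and $\tilde s_2<s_2$. Also $u<\tilde u$ on the closed range of $u$, and $\tilde v<v$ on the closed range of $\tilde v$. These inequalities survive small shifts, and the comparison principle gives \eqref{room}.

Let $\cK$ be the set of limits of the pair $(w,\tilde w)$ along $(x_n,t_n)$ with $\tilde s_2(t_n)-|x_n|\to\infty$. We call these \emph{bulk pairs}. In case L we add to $\cK$ the \emph{front pairs}, for which $\tilde s_2(t_n)-|x_n|$ is bounded. In that case all four fronts stay a bounded distance apart, because $\tilde s_1-s_1$ and $s_2-\tilde s_2$ are nonnegative and have a bounded sum.

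We use the same letters for the members of $\cK$. They satisfy \eqref{room} for all $t$. In a front pair, $\tilde s_1\ge s_1+2\rho$, and all four speeds have a positive lower bound by Lemma \ref{pers}. If $\min\{h,k\}<1$, we are in case L, and Lemma \ref{pers} and \eqref{K} show that the only bulk pair is $(E,E)$, where $E$ is the sink.

\smallskip\noindent{\bf Step 2:} \emph{If $h,k>1$, then $(S,S)$ is not a bulk pair.}

Let $m(x,t)$ be the maximum of $|w-S|+|\tilde w-S|$ over $\overline B_\ell(x)$. Define $T(x)$ as in Lemma \ref{void}, now for both solutions. Then $m(x,T(x))>\eta$ for all $x$, for some small $\eta>0$. For large $|x|$ this holds in case C because $u=0$ on the ball, and in case L because $u<\tilde u$ behind the fronts in every front pair. For bounded $x$ it follows from $\tilde v<v$.

Suppose that $(S,S)$ is a bulk pair. The last-exit argument of Lemma \ref{void} yields a limit pair, or a translate of the original pair, with $m(0,0)=\eta$ and $m(0,t)\le\eta$ for $t\ge0$. On the ball, $Z=\tilde w-w\succeq0$ solves $Z_t-D\Delta Z=AZ$ with $Ae_0\succeq2\lambda_0e_0$. If $Z\not\equiv0$ there, the strong maximum principle and \eqref{bump} give $Z\succeq\eps\exp(\lambda_0t)\phi\,e_0$ for large $t$, which is impossible.

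So $Z\equiv0$, and we have a bulk pair with $\tilde w\equiv w$. By \eqref{room}, $w$ is independent of $x$. It is an orbit of the ODE that stays near $S$ for $t\ge0$. Its backward limit is not a sink, and it is not $(0,0)$ by Lemma \ref{void}. It is therefore $S$, which forces $w\equiv S$. This contradicts $m(0,0)=\eta$.

\smallskip\noindent{\bf Step 3:} \emph{Let $h,k>1$ and $\theta>0$. Suppose that a bulk pair satisfies $w^{y',\tau}\preceq\tilde w$ for all $|y'|\le\theta$, with equality in one component at some point when $y'=y$. Then one of the following holds.}
\begin{itemize}
\item[(A)] \emph{The pair is $(E,E)$ for a sink $E$.}
\item[(B)] \emph{$|y|=\theta$ and $\tilde w\equiv w^{y,\tau}$. Moreover $w$ depends only on $x\cdot y$ and $t$, and for each $t$ it increases in $x\cdot y$ from $E^-$ to $E^+$.}
\end{itemize}

By the strong maximum principle, the component in question coincides identically. If it is zero, the other component equals $1$ in both solutions by Lemma \ref{void}, and (A) holds. Otherwise $\tilde w\equiv w^{y,\tau}$. Then $w(x+y,t)\succeq w(x+y',t)$ for all $x$, $t$ and $|y'|\le\theta$. Differentiating in $y'$, we see that $w$ is independent of $x$ if $|y|<\theta$. If $|y|=\theta$, it depends only on $x\cdot y$ and $t$, and it is nondecreasing in $x\cdot y$.

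The limits $z^\pm(t)$ of $w$ at spatial infinity solve the ODE. If $z^*$ is the backward limit of one of them, then $(z^*,z^*)$ is a bulk pair. By Lemma \ref{void} and Step 2, $z^*$ is a sink, so that orbit is constant. This gives (A) or (B).

\smallskip\noindent{\bf Step 4:} \emph{Continuation.}

Suppose that $w^{y,\tau}\preceq\tilde w$ for every pair in $\cK$. We say that a pair has a \emph{contact} if $u^{y,\tau}=\tilde u$ at a point of the closed range of $u^{y,\tau}$, or $v^{y,\tau}=\tilde v$ at a point of the closed range of $\tilde v$. For bulk pairs every point is allowed. We claim that if only bulk pairs $(E,E)$, with $E$ a sink, have contacts, then the order holds on $\cK$ for all shifts $(y',\tau')$ near $(y,\tau)$.

For a given pair, let $O$ be the open set of points that lie more than $1$ behind all fronts of $w^{y,\tau}$ and $\tilde w$, and at which both functions lie in the interior of the half-size square around the same sink. For $(y',\tau')$ near $(y,\tau)$, we have $w^{y',\tau'}\preceq\tilde w$ outside $O$ for all pairs.

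Otherwise, translate points of failure to the origin and let $(y',\tau')\to(y,\tau)$. The limit is a pair with a contact at the origin, hence a bulk pair $(E,E)$. Then the points of failure were eventually in $O$, a contradiction. Lemma \ref{near}(i) now extends the order to $O$.

\smallskip\noindent{\bf Step 5:} \emph{Case L is impossible.}

Let $\theta\ge\rho$ be the supremum of the numbers $\theta'$ such that $w^{y,-\tau}\preceq\tilde w$ on $\cK$ for all $|y|\le\rho$ and $0\le\tau\le\theta'$. In a front pair this order implies $\tilde s_2(t)\le s_2(t-\tau)$. Since $\inf s_2'>0$ and $s_2-\tilde s_2$ is bounded, $\theta$ is finite. By Step 4 there are $|y|\le\rho$ and a pair, other than a bulk pair $(E,E)$, with a contact for the shift $(y,-\theta)$.

Suppose first that it is a front pair. The front of $u^{y,-\theta}$ is at most $s_1(t)+\rho<\tilde s_1(t)$. A contact in $u$ is therefore interior, and it forces $u^{y,-\theta}\equiv\tilde u$ in the past. This is false at the front of $u^{y,-\theta}$.

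A contact in $v$ is either interior or at a common front. At a common front the two speeds agree, and $\tilde\mu_2\le\mu_2$ forces the slopes to agree. In both cases $v^{y,-\theta}\equiv\tilde v$ in the past. This produces an interior contact in $u$, which we have just excluded.

So it is a bulk pair, $h,k>1$, and (B) holds with $|y|=\rho$. Let $x$ now denote the coordinate in the direction of $y$. By \eqref{room},
\[
w(x+\rho,t-\theta)=\tilde w(x,t)\succeq w(x+2\rho,t).
\]
Hence $w(x+n\rho,n\theta)\preceq w(x,0)$ for all $n\ge1$, so the state $E^+$ retreats with speed at least $\rho/\theta$.

Choose $c\in(-\rho/\theta,0)$. Since $c<\gamma$, \eqref{FM} provides a lower solution $\Psi(b-x-ct)$, which lies below $w$ at $t=0$ when $b$ is large. Therefore
\[
w(x,0)\succeq\Psi\big(b-x-n(\rho+c\theta)\big)\to\Psi(-\infty)\quad\text{as }n\to\infty,
\]
for every $x$. As $\Psi(-\infty)$ is close to $E^+$, this contradicts $w(-\infty,0)=E^-$.

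\smallskip\noindent{\bf Step 6:} \emph{Case C is impossible.}

Here $h,k>1$ and $\gamma>0$. Since $s_1',\tilde s_1'\to0$, Lemma \ref{nuc} shows that $E^+$ is not a bulk limit of either solution. So (B) cannot occur. By Steps 3 and 4, the set of $\theta$ such that $w^{y,\tau}\preceq\tilde w$ on $\cK$ for all $|y|,|\tau|\le\theta$ is unbounded.

Since $\liminf\|u(\cdot,t)\|_\infty>0$, some pair in $\cK$ has $u\not\equiv0$. For this pair put $z=(\sup u,\inf v)$, taken over all $(x,t)$. Then
\[
w\preceq z\preceq\tilde w .
\]
Taking limits along extremizing sequences gives $F(z)\succeq0$. So the orbit of the ODE starting from $z$ is nondecreasing, and it stays below $\tilde w$. It cannot tend to $E^+$, and $z_1>0$, so it tends to $S$. Hence $z\preceq S$. Together with $F(z)\succeq0$, $z_1>0$ and $hk>1$, this forces $z=S$.

By the strong maximum principle, a limit along a maximizing sequence for $u$ is a bulk pair $(S,\tilde w)$ with $\tilde w\succeq S$. For this pair, $\tilde z=(\inf\tilde u,\sup\tilde v)$ satisfies $\tilde z\succeq S$ and $F(\tilde z)\preceq0$. Hence $\tilde z$ is $E^+$ or $S$, and $E^+$ is excluded. A limit along a minimizing sequence for $\tilde u$ is then the bulk pair $(S,S)$. This contradicts Step 2 and proves Theorem \ref{T3}.\qed

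\begin{proof}[Proof of Corollary \ref{C1}]
Let $\Lambda$ be the set of $\mu_1$ for which neither species leads and the two fronts are not both bounded. Both $s_1$ and $-s_2$ are nondecreasing in $\mu_1$. If $v$ leads, or $s_1$ is bounded, for some $\mu_1$, the same holds for all smaller values. If $u$ leads, the same holds for all larger values. Since $s_1$ is unbounded for every $\mu_1\in\Lambda$, it follows that $\Lambda$ is an interval.

By Theorem \ref{T1} and Remark \ref{scal}, each of the equations $c_1=\sigma_2$ and $c_2=\sigma_1$ holds for at most one $\mu_1$. If $\Lambda$ had two points, Theorem \ref{T2}(1) would therefore give two locked solutions, contrary to Theorem \ref{T3}. Outside $\Lambda$, Theorem \ref{T2}(2) gives the speeds.

Finally, creeping is possible only for $u$ if $\gamma>0$, and only for $v$ if $\gamma<0$. By Theorem \ref{T3} it occurs for at most one $\mu_1$.
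\end{proof}

\end{document}
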